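\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\wt}{\mathrm{wt}}

\title{A Proof of the Khachatrian--Kramer Conjecture on the Number of Binary Codewords of a Given Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract---}In 2003, Ahlswede, Aydinian and Khachatrian asked how many words of weight $w$ a binary linear code of dimension $k$ can have. Khachatrian and Kramer conjectured that for $k\geqslant 2w$ the answer is $\binom{k+1}{w}$ if $w$ is even and $\binom{k}{w}$ if $w$ is odd. Briggs and Pegden confirmed this for $k$ beyond a threshold of size $2^{O(w^2)}$. In this paper, we prove it for all $k\geqslant 2w$. For odd $w$, we also determine the maximum when $(3w+3)/2\leqslant k<2w$, where it is given by a different formula. The proof passes to a chain of shortened codes, and cuts the chain once the support has size at most $2w+1$. Below the cut we apply a new sharp bound, which controls the whole weight distribution of a coset of an even code by the rank of the inner product on that code. As consequences, we obtain the exact form for cosets of a theorem of Linial and Samorodnitsky and, through Wei duality, generalized Hamming weights of the code of uniform hypergraphs with even degrees.

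\section{Introduction}

All codes in this paper are binary and linear, and $w$ always denotes a positive integer. For integers $a,b$, we write $[a,b]=\{i\in\mathbb{Z}\mid a\leqslant i\leqslant b\}$. The Hamming weight and the standard inner product on $\F^n$ are denoted by $\wt$ and $\langle~,~\rangle$. For $X\subseteq\F^n$, we put
$$A_w(X)=|\{x\in X\mid \wt(x)=w\}|,\qquad \chi(X)=\{i\mid x_i=1\text{ for some }x\in X\}.$$
A code is \emph{even} if all its words have even weight. A \emph{coset of dimension $k$} is a translate of a $k$-dimensional code.

In 2003, Ahlswede, Aydinian and Khachatrian \cite{AAK} found the largest number of $(0,1)$-vectors of weight $w$ in a $k$-dimensional subspace of $\mathbb{R}^n$. For $n\geqslant\max\{k,2w\}$, it equals
\begin{equation}\label{real}
\begin{cases}
\binom{k}{w}, & k\geqslant 2w,\\[2pt]
2^{2w-k}\binom{2k-2w}{k-w}, & w+1\leqslant k\leqslant 2w,\\[2pt]
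2^{k-1}, & 1\leqslant k\leqslant w+1.
\end{cases}
\end{equation}
They posed the same problem over $\F$, that is, to determine
$$m(k,w)=\max\{A_w(C)\mid C\text{ is a code of dimension $k$ and of any length}\}.$$
This is the best bound on a coefficient of the weight enumerator that depends on the dimension alone. Khachatrian (as reported in \cite{ACKL}) and Kramer \cite{K} conjectured that
\begin{equation}\label{conj}
\text{for all $k\geqslant 2w$,}\qquad m(k,w)=\begin{cases}\binom{k+1}{w}, & \text{$w$ even},\\[2pt] \binom{k}{w}, & \text{$w$ odd}.\end{cases}
\end{equation}
These values are attained by the code of all even weight vectors of length $k+1$ and by $\F^k$, respectively. The real result does not imply the binary one, since the rank of a set of $(0,1)$-vectors can drop modulo $2$.

Several partial results are known. Kramer \cite{K} proves (\ref{conj}) for codes of length $k+1$. Briggs and Pegden \cite{BP} prove it for all lengths once $k$ exceeds a threshold of size $2^{O(w^2)}$, and ask how small the threshold can be made. In a related direction, Linial and Samorodnitsky \cite{LS} answer a question of Ben-Or by showing that a code $C$ of length $n$ and rate $R>1/2$ satisfies $A_w(C)=O_R(|C|/\sqrt{n})$ for every $w$.

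Our approach uses the supports of subcodes. For a $k$-dimensional code $C\subseteq\F^n$, Wei's generalized Hamming weights (GHWs) \cite{W} and Forney's dimension/length profiles (DLPs) \cite{F} are
$$\mathbf{d}_r(C)=\min\{|\chi(D)|\mid \dim D=r\},\qquad \mathbf{K}_l(C)=\max\{\dim D\mid |\chi(D)|\leqslant l\},$$
where $D$ runs over the subcodes of $C$. Wei shows that $\mathbf{d}_r(C)$ increases strictly with $r$, and that the sets
\begin{equation}\label{wei}
\{\mathbf{d}_j(C^\perp)\mid j\in[1,n-k]\},\qquad \{n+1-\mathbf{d}_r(C)\mid r\in[1,k]\}
\end{equation}
partition $[1,n]$. Xu, Kan and Han \cite{XKH} observe that GHWs and DLPs form a Galois connection, and that the same holds for weights and profiles taken over much more general families.

In this paper, we use a chain of subcodes which is chosen according to the words of weight $w$ (its weights and profiles also form a Galois connection), and we prove that
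\begin{equation}\label{result}
m(k,w)=\begin{cases}
\binom{k+1}{w}, & \text{$w$ even, }k\geqslant 2w-1,\\[2pt]
\binom{k}{w}, & \text{$w$ odd, }k\geqslant 2w,\\[2pt]
2^{2w-k}\binom{2k-2w}{k-w}, & \text{$w$ odd, }(3w+3)/2\leqslant k\leqslant 2w.
\end{cases}
\end{equation}
In particular, (\ref{conj}) is true. For odd $w$, Kramer has also made a conjecture that covers all $k<2w$. We settle only part of that range: the values $m(k,w)$ with $w+2\leqslant k<(3w+3)/2$ are not determined here.

In Section 2, we prove the central result, Theorem \ref{central}, which is the main new ingredient. It bounds the weight distribution of a coset, and is sharp when the support is small compared with the dimension. In Section 3, we attach a Galois connection to a chain of shortenings, and derive a bridging theorem which carries this bound over to arbitrary supports. In Section 4, we solve the extremal problem for cosets in the ranges that we need, and in Section 5 we deduce (\ref{result}). Section 6 translates the result into the GHWs of two mutually dual codes.

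\section{The central result}

\subsection{Basics on Galois connections}

We recall the notion in the form used in \cite[Definition 2.1]{XKH}.

\begin{definition}
Order preserving maps $\varphi:[0,k]\to[0,n]$ and $\psi:[0,n]\to[0,k]$ form a \emph{Galois connection} if $j\leqslant\psi(l)\Longleftrightarrow\varphi(j)\leqslant l$ for all $j$ and $l$.
\end{definition}

Only the following facts are needed (compare \cite[Lemmas 2.1 and 2.2]{XKH}).

\begin{lemma}\label{galois}
Let $\varphi:[0,k]\to[0,n]$ be strictly increasing with $\varphi(0)=0$, and put $\psi(l)=\max\{j\mid\varphi(j)\leqslant l\}$. Then:

{\bf(1)} $(\varphi,\psi)$ is a Galois connection;

{\bf(2)} If $t=\psi(l)$, then $\varphi(t)\leqslant l$, and $\varphi(t+i)\geqslant l+i$ for all $i\in[1,k-t]$.
\end{lemma}

\begin{proof}
(1) is immediate from the monotonicity of $\varphi$. It gives $\varphi(t)\leqslant l$, and also $\varphi(t+1)\geqslant l+1$ if $t<k$. Strict monotonicity then yields (2).
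\end{proof}

For $\varphi(r)=\mathbf{d}_r(C)$, the lemma gives $\psi(l)=\mathbf{K}_l(C)$, which is \cite[Theorem 2.1]{XKH}.

\subsection{Symmetric polynomials in square-zero variables}

For the rest of this section, we use the following notation:
\begin{itemize}
\item $\Lambda_k=\F[t_1,\dots,t_k]/(t_1^2,\dots,t_k^2)$. The monomials $t_S=\prod_{a\in S}t_a$, $S\subseteq[1,k]$, form a basis. Every linear form in $\Lambda_k$ has square zero.
\item $e_j$ is the $j$-th elementary symmetric polynomial. It is zero when $j$ exceeds the number of its arguments.
\end{itemize}

\begin{lemma}\label{ballot}
The quotient of $\Lambda_m$ by the ideal generated by all $e_j(t_1,\dots,t_m)$, $j\geqslant1$, has dimension at most $\binom{m}{\lfloor m/2\rfloor}$.
\end{lemma}

\begin{proof}
We compute in the quotient, with an extra indeterminate $z$. We have $\prod_{a=1}^m(1+t_az)=1$ and $(1+t_az)^2=1$. Hence for any $T\subseteq[1,m]$,
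$$\prod_{a\in T}(1+t_az)=\prod_{a\notin T}(1+t_az).$$
Comparing coefficients, we obtain
\begin{equation}\label{rel}
e_j(t_a\mid a\in T)=0\quad\text{whenever }m-|T|<j.
\end{equation}

Let $S=\{s_1<s_2<\cdots\}\subseteq[1,m]$, and suppose that $s_j\leqslant 2j-1$ for some $j$. Put $S'=\{s_1,\dots,s_j\}$ and $T=S'\cup[s_j+1,m]$. Then $m-|T|=s_j-j<j$, and $S'$ consists of the $j$ smallest elements of $T$. Multiplying (\ref{rel}) by $t_{S-S'}$ therefore expresses $t_S$ as a sum of monomials whose indices have a larger sum.

This rewriting terminates. So the quotient is spanned by those $t_S$ with $s_j\geqslant 2j$ for all $j$, or equivalently, with $|S\cap[1,i]|\leqslant i/2$ for all $i$. By the ballot theorem, there are $\binom{m}{\lfloor m/2\rfloor}$ such sets.
\end{proof}

\begin{remark}
Lemma \ref{ballot} is not new. The same ballot monomials are the standard monomials of a complete uniform family; see Heged\H{u}s and R\'onyai \cite{HR}.
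\end{remark}

Now let $g_1,\dots,g_k$ be a basis of a code $C\subseteq\F^n$. Its \emph{coordinate forms} are
$$\ell_i=\sum_{a=1}^k g_{a,i}\,t_a\in\Lambda_k,\qquad i\in[1,n].$$
The key point is that for an even code, the elementary symmetric polynomials in these forms depend only on the Gram matrix of the basis.

\begin{lemma}\label{gram}
Suppose that $C$ is even, and let $S\subseteq[1,k]$ with $|S|=j\geqslant1$. Then the coefficient of $t_S$ in $e_j(\ell_1,\dots,\ell_n)$ is
$$\sum_{\pi}\prod_{\{a,b\}\in\pi}\langle g_a,g_b\rangle,$$
where $\pi$ runs over the partitions of $S$ into pairs.
\end{lemma}

\begin{proof}
The coefficient is $\sum_f\prod_{a\in S}g_{a,f(a)}$, summed over the injective maps $f:S\to[1,n]$. By M\"obius inversion on the lattice of partitions $\pi$ of $S$, it equals
$$\sum_{\pi}\prod_{B\in\pi}\Big((-1)^{|B|-1}(|B|-1)!\sum_{i=1}^n\prod_{a\in B}g_{a,i}\Big).$$
In $\F$, the factor of a block $B$ with $|B|\geqslant3$ vanishes because $(|B|-1)!$ is even. The factor of a block $\{a\}$ vanishes because $\wt(g_a)$ is even. The factor of a block $\{a,b\}$ is $\langle g_a,g_b\rangle$.
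\end{proof}

On an even code $C$, the inner product is an alternating form with radical $C\cap C^\perp$. Its rank $k-\dim(C\cap C^\perp)$ is therefore an even number $2\rho$. Moreover, $C$ has a \emph{symplectic basis}, that is, a basis in which $\langle g_{2a-1},g_{2a}\rangle=1$ for $a\in[1,\rho]$ and all other pairs of basis vectors are orthogonal.

\begin{proposition}\label{quot}
Let $C$ be an even code of dimension $k$ on which the inner product has rank $2\rho$. Let $\ell_1,\dots,\ell_n$ be the coordinate forms of a symplectic basis, and let $J\subseteq\Lambda_k$ be the ideal generated by all $e_j(\ell_1,\dots,\ell_n)$, $j\geqslant1$. Then
$$\dim(\Lambda_k/J)\leqslant 2^{k-2\rho}\binom{2\rho+1}{\rho}.$$
\end{proposition}

\begin{proof}
By Lemma \ref{gram}, for all $j\geqslant1$ we have $e_{2j-1}(\ell_1,\dots,\ell_n)=0$ and
\begin{equation}\label{normal}
e_{2j}(\ell_1,\dots,\ell_n)=e_j(t_1t_2,\,t_3t_4,\,\dots,\,t_{2\rho-1}t_{2\rho}).
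\end{equation}
Let $J_\rho$ be the ideal of $\Lambda_{2\rho}$ generated by the right hand sides of (\ref{normal}). It depends only on $\rho$. Since $\Lambda_k/J\cong(\Lambda_{2\rho}/J_\rho)\otimes\Lambda_{k-2\rho}$, it remains to show that $\dim(\Lambda_{2\rho}/J_\rho)\leqslant\binom{2\rho+1}{\rho}$.

Consider the code $C_0$ of all even weight vectors of length $2\rho+1$. It has dimension $2\rho$. Its dual is spanned by the all-one vector, which is not in $C_0$, so the inner product has rank $2\rho$ on $C_0$. Let $\lambda_1,\dots,\lambda_{2\rho+1}\in\Lambda_{2\rho}$ be the coordinate forms of a symplectic basis of $C_0$. The first paragraph, applied to $C_0$, shows that $e_j(\lambda_1,\dots,\lambda_{2\rho+1})\in J_\rho$ for all $j\geqslant1$.

The $\lambda_i$ span the space of linear forms and have square zero. Hence $t_i\mapsto\lambda_i$ defines a surjective algebra homomorphism $\Lambda_{2\rho+1}\to\Lambda_{2\rho}/J_\rho$, whose kernel contains $e_j(t_1,\dots,t_{2\rho+1})$ for all $j\geqslant1$. Lemma \ref{ballot} with $m=2\rho+1$ gives the required bound.
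\end{proof}

\subsection{The central theorem}

For an integer $c$, define
$$\theta(c)=4^{-c}\binom{2c+1}{c}\ \text{ if }c\geqslant0,\qquad \theta(c)=1\ \text{ if }c<0.$$
Then $\theta(0)=1$, and
\begin{equation}\label{ratio}
\frac{\theta(c)}{\theta(c-1)}=\frac{2c+1}{2c+2}\qquad\text{for }c\geqslant1.
\end{equation}
In particular, $\theta$ is nonincreasing, and $\theta(c-1)\leqslant2\theta(c)$ for all $c$.

\begin{theorem}\label{central}
Let $Y$ be a coset of a $k$-dimensional code $C\subseteq\F^n$. Then, for every $w$:

{\bf(1)} If $C$ is even and the inner product has rank $2\rho$ on $C$, then $A_w(Y)\leqslant 2^k\theta(\rho)$;

{\bf(2)} For any $C$, we have $A_w(Y)\leqslant 2^k\,\theta\big(k-\lfloor|\chi(C)|/2\rfloor\big)$.
\end{theorem}

\begin{proof}
(1) Take a symplectic basis of $C$, and let $\ell_i$ and $J$ be as in Proposition \ref{quot}. Fix $y\in Y$, and parametrize $Y$ by $x(t)=y+\sum_at_ag_a$, $t\in\F^k$. Put $G=\{t\in\F^k\mid\wt(x(t))=w\}$, so that $|G|=A_w(Y)$.

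Each function $\F^k\to\F$ is a unique linear combination of the monomials $t_S$. This defines its degree and its homogeneous parts, and identifies the space of functions with the vector space $\Lambda_k$. If two functions have degrees at most $a$ and $b$, then their pointwise product has degree at most $a+b$, and its part of degree $a+b$ is the product in $\Lambda_k$ of their parts of degrees $a$ and $b$.

For $j\geqslant1$, consider the function
$$f_j(t)=e_j(x_1(t),\dots,x_n(t))-\binom{w}{j}.$$
Since $e_j(x)=\binom{\wt(x)}{j}$ in $\F$, the function $f_j$ vanishes on $G$. It has degree at most $j$, and its part of degree $j$ is $e_j(\ell_1,\dots,\ell_n)$.

Choose a set $\mathcal{B}$ of monomials whose images form a basis of $\Lambda_k/J$. We claim that every function agrees on $G$ with a linear combination of $\mathcal{B}$. It suffices to treat a monomial $t_S$, and we use induction on $s=|S|$. As $J$ is homogeneous, in $\Lambda_k$ we can write
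$$t_S=b+\sum_{j=1}^{s}q_j\,e_j(\ell_1,\dots,\ell_n),$$
where $b$ is a combination of elements of $\mathcal{B}$ of degree $s$, and $q_j$ is homogeneous of degree $s-j$. The function $t_S-b-\sum_jq_jf_j$ is then zero or of degree less than $s$, and it agrees with $t_S-b$ on $G$. The claim follows.

The space of functions on $G$ has dimension $|G|$. Hence $|G|\leqslant|\mathcal{B}|\leqslant2^k\theta(\rho)$ by Proposition \ref{quot}.

(2) Let $N=|\chi(C)|$, and suppose first that $C$ is even. The words of $C^\perp$ supported on $\chi(C)$ form a space of dimension $N-k$, which contains $C\cap C^\perp$. Thus $k-2\rho\leqslant N-k$. Since $\rho$ is an integer, we get $\rho\geqslant k-\lfloor N/2\rfloor$, and (1) applies.

If $C$ is not even, then the words of weight $w$ in $Y$ lie in a single coset of the even subcode of $C$. This subcode has dimension $k-1$ and support of size at most $N$. Hence
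$$A_w(Y)\leqslant2^{k-1}\theta(k-1-\lfloor N/2\rfloor)\leqslant2^k\theta(k-\lfloor N/2\rfloor).\qedhere$$
\end{proof}

The theorem can be stated in terms of either member of the Galois connection between GHWs and DLPs.

\begin{corollary}
Let $Y$ be a coset of a $k$-dimensional code $C\subseteq\F^n$. Then $A_w(Y)\leqslant2^k\theta(\sigma)$ for every $w$, where
$$\sigma=\max_{r\in[0,k]}\big(r-\lfloor\mathbf{d}_r(C)/2\rfloor\big)=\max_{l\in[0,n]}\big(\mathbf{K}_l(C)-\lfloor l/2\rfloor\big).$$
\end{corollary}

\begin{proof}
The conditions $\mathbf{d}_r(C)\leqslant l$ and $r\leqslant\mathbf{K}_l(C)$ are equivalent, and both maxima equal the largest value of $r-\lfloor l/2\rfloor$ subject to them. For the bound, split $Y$ into $2^{k-r}$ cosets of a subcode attaining $\mathbf{d}_r(C)$, and apply (2) of Theorem \ref{central} to each.
\end{proof}

The following cosets are the binary versions of the extremal configurations in \cite{AAK}.

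\begin{example}\label{ex}
For $a\geqslant0$ and $b\geqslant1$, let
$$Z(a,b)=\{01,10\}^a\times\{x\in\F^{2b}\mid\wt(x)\equiv b~(\bmod~2)\}.$$
This is a coset of length $2(a+b)$ and dimension $a+2b-1$. It has $2^a\binom{2b}{b}$ words of weight $a+b$, and all its weights have the parity of $a+b$. Given $d\in[w,2w-1]$, take $a=2w-d-1$ and $b=d-w+1$. We obtain a coset $Z$ of length $2w$ and dimension $d$ with
\begin{equation}\label{value}
A_w(Z)=2^{2w-d-1}\binom{2d-2w+2}{d-w+1}=2^d\theta(d-w).
\end{equation}
\end{example}

\begin{remark}
{\bf(1)} Let $n\geqslant2$ and $\lfloor n/2\rfloor\leqslant k\leqslant n-1$. Then the largest number of words of one weight in a $k$-dimensional coset in $\F^n$ is exactly $2^k\theta(k-\lfloor n/2\rfloor)$. The upper bound is Theorem \ref{central}. It is attained by Example \ref{ex} with $w=\lfloor n/2\rfloor$, padded with a zero coordinate if $n$ is odd, except when $n$ is odd and $k=n-1$. In that case the even weight code attains it. Since $\theta(c)\leqslant2/\sqrt{\pi(c+1)}$ for $c\geqslant0$, we recover the theorem of Linial and Samorodnitsky \cite{LS} in the explicit form
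$$A_w(C)\leqslant\frac{2|C|}{\sqrt{\pi(R-1/2)n}}.$$

{\bf(2)} Bounding the size of a point set through the leading forms of its equations is the idea of the footprint bound (see \cite{GH}). What makes the bound sharp here is Lemma \ref{gram}, which allows an arbitrary even code to be replaced by the full even weight code of the same rank.
\end{remark}

\section{A bridging theorem}

Theorem \ref{central} matches Example \ref{ex} when the support has at most $2w+1$ elements, but it weakens as the support grows. In this section, we show that a large support is compensated for by shortening.

\subsection{Galois connections arising from shortening}

We fix the following notation:
\begin{itemize}
\item $Y\subseteq\F^n$ is a coset of a code $C$ of dimension $d$. By appending zero coordinates, we assume that $n\geqslant2w+1$.
\item $Y_d=Y$ and $C_d=C$. For $j=d,d-1,\dots,1$, we choose a position $v_j\in\chi(C_j)$ at which the fewest words of weight $w$ in $Y_j$ have a one, and we put
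$$Y_{j-1}=\{x\in Y_j\mid x_{v_j}=0\},\qquad C_{j-1}=\{x\in C_j\mid x_{v_j}=0\}.$$
\item The weights and profiles of this chain are
$$\varphi(j)=|\chi(C_j)|\quad(j\in[0,d]),\qquad\psi(l)=\max\{j\mid\varphi(j)\leqslant l\}\quad(l\in[0,n]).$$
\end{itemize}

\begin{lemma}\label{short}
{\bf(1)} For each $j\in[0,d]$, $Y_j$ is a coset of $C_j$, and $\dim C_j=j$.

{\bf(2)} $\varphi$ is strictly increasing, $\varphi(0)=0$, and $(\varphi,\psi)$ is a Galois connection.

{\bf(3)} If $\varphi(j)>w$, then $A_w(Y_j)\leqslant\dfrac{\varphi(j)}{\varphi(j)-w}\,A_w(Y_{j-1})$.
\end{lemma}

\begin{proof}
The map $x\mapsto x_{v_j}$ is a nonzero linear functional on $C_j$, which gives (1). Since $\chi(C_{j-1})\subseteq\chi(C_j)-\{v_j\}$, (2) follows from Lemma \ref{galois}. For (3), the words of weight $w$ in $Y_j$ have at most $wA_w(Y_j)$ ones in total in the $\varphi(j)$ positions of $\chi(C_j)$. So at most $wA_w(Y_j)/\varphi(j)$ of them have a one at $v_j$, and the others lie in $Y_{j-1}$.
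\end{proof}

\begin{remark}
The averaging in (3) is that of the Johnson bound \cite{J}. Passing to cosets and splitting along a coordinate are also the first steps in \cite{BP}. GHWs have been used to count codewords near a given word by Gopalan, Guruswami and Raghavendra \cite{GGR}.
\end{remark}

\subsection{The bridging theorem}

For $e\geqslant0$, put
$$h(e)=\frac{2w+e}{2w+2e}.$$
This quantity is at most $1$, is decreasing in $e$, and is nondecreasing in $w$.

\begin{theorem}\label{bridge}
Let $i=d-\psi(2w+1)$. Then
$$A_w(Y)\leqslant2^d\,\theta(d-w-i)\prod_{e=2}^{i+1}h(e).$$
\end{theorem}

\begin{proof}
Let $t=\psi(2w+1)=d-i$. By (2) of Lemma \ref{galois}, we have $\varphi(t)\leqslant2w+1$. So (2) of Theorem \ref{central} gives
$$A_w(Y_t)\leqslant2^t\theta(t-w).$$
The same lemma gives $\varphi(t+a)\geqslant2w+1+a$ for $a\in[1,i]$. By (3) of Lemma \ref{short},
$$A_w(Y_{t+a})\leqslant\frac{2w+1+a}{w+1+a}\,A_w(Y_{t+a-1})=2h(a+1)\,A_w(Y_{t+a-1}).$$
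Combining these inequalities proves the theorem.
\end{proof}

\section{Words of a given weight in cosets}

We first show that in a wide range, the bound of Theorem \ref{bridge} is largest when $i=0$.

\begin{lemma}\label{num}
Let $c\geqslant0$ be an integer such that $w\leqslant2c-1$ or $c=w-1$. Then, for all $i\geqslant0$,
\begin{equation}\label{ineq}
\theta(c-i)\prod_{e=2}^{i+1}h(e)\leqslant\theta(c).
\end{equation}
\end{lemma}

\begin{proof}
If $c=w-1$ and $w>2c-1$, then $(w,c)$ is $(1,0)$ or $(2,1)$. In the first case, (\ref{ineq}) holds because $\theta(0)=1$. In the second, it holds because $h(2)=3/4=\theta(1)$. So we assume that $w\leqslant2c-1$.

Suppose that $i\leqslant c-1$. By (\ref{ratio}), for $l\in[0,c-2]$ the inequality
$$h(l+2)\leqslant\frac{\theta(c-l)}{\theta(c-l-1)}$$
is equivalent to $(l+2)(c-l)\geqslant w$. This holds since $(l+2)(c-l)=2c+l(c-l-2)\geqslant2c$. Taking the product over $l\in[0,i-1]$ gives (\ref{ineq}).

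Now suppose that $i\geqslant c$. Then $\theta(c-i)=1$. Since $2w\leqslant4c-2$, the left hand side of (\ref{ineq}) is at most
$$P_c=\prod_{e=2}^{c+1}\frac{4c-2+e}{4c-2+2e}=\frac{(5c-1)!\,(2c)!}{2^c\,(4c-1)!\,(3c)!}.$$
We show that $P_c\leqslant\theta(c)$. The first four values are
$$(P_1,P_2,P_3,P_4)=\Big(\frac23,\frac35,\frac{13}{24},\frac{323}{660}\Big),\qquad(\theta(1),\dots,\theta(4))=\Big(\frac34,\frac58,\frac{35}{64},\frac{63}{128}\Big),$$
so the inequality holds for $c\leqslant4$. For $c\geqslant4$, put $x=c^2+c$. Then
$$\frac{P_{c+1}}{P_c}=\frac{5}{24}\cdot\frac{25x+4}{16x+3}\cdot\frac{25x+6}{9x+2}\leqslant\frac5{24}\cdot\frac{25}{16}\cdot\frac{14}{5}=\frac{175}{192}<\frac{11}{12}\leqslant\frac{\theta(c+1)}{\theta(c)}.$$
Induction on $c$ completes the proof.
\end{proof}

\begin{theorem}\label{coset}
Let $Y\subseteq\F^n$ be a coset of dimension $d$.

{\bf(1)} If $d\geqslant2w-1$, then $A_w(Y)\leqslant\binom{d+1}{w}$.

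{\bf(2)} If $d\geqslant2w$ and equality holds in (1), then there is a set $T$ of $d+1$ positions such that $Y$ contains every vector of weight $w$ supported on $T$.

{\bf(3)} Let $w\leqslant d\leqslant2w-1$, and assume that $2d\geqslant3w+1$ or $n\leqslant2w+1$. Then
$$A_w(Y)\leqslant2^{2w-d-1}\binom{2d-2w+2}{d-w+1}.$$
The bounds in (1) and (3) are attained in lengths $d+1$ and $2w$, respectively.
\end{theorem}

\begin{proof}
Put $c=d-w$. By Theorem \ref{bridge} and Lemma \ref{num},
\begin{equation}\label{main}
A_w(Y)\leqslant2^d\theta(d-w)\qquad\text{if $2d\geqslant3w+1$ or $d=2w-1$}.
\end{equation}
By (2) of Theorem \ref{central}, the same inequality holds if $n\leqslant2w+1$. In view of (\ref{value}), this proves (3).

We prove (1) and (2) by induction on $d$. For $d=2w-1$, the right hand side of (\ref{main}) is $\binom{2w}{w}$, as required. Let $d\geqslant2w$, let $Y$ be a coset of $C$, and put $N=|\chi(C)|$. If $N\geqslant d+2$, then (3) of Lemma \ref{short} and the induction hypothesis give
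$$A_w(Y)\leqslant\frac{N}{N-w}\binom{d}{w}<\frac{d+1}{d+1-w}\binom{d}{w}=\binom{d+1}{w}.$$
Now let $N\leqslant d+1$. All words of $Y$ agree outside $\chi(C)$; say they have $w_0$ ones there. Since $d+1>2w$, we have
$$A_w(Y)\leqslant\binom{N}{w-w_0}\leqslant\binom{d+1}{w},$$
and the second inequality is strict unless $N=d+1$ and $w_0=0$. This proves (1), and also (2) with $T=\chi(C)$.

Finally, the coset $\{x\in\F^{d+1}\mid\wt(x)\equiv w~(\bmod~2)\}$ attains (1), and Example \ref{ex} attains (3).
\end{proof}

\section{Words of a given weight in linear codes}

We use the following elementary fact. If $m>w$, then the vectors of weight $w$ in $\F^m$ span the even weight code when $w$ is even, and span $\F^m$ when $w$ is odd. Indeed, every vector of weight $2$ is a sum of two of them.

\begin{theorem}\label{linear}
Let $C\subseteq\F^n$ be a code of dimension $k$.

{\bf(1)} If $w$ is even and $k\geqslant2w-1$, then $A_w(C)\leqslant\binom{k+1}{w}$. For $k\geqslant2w$, equality holds if and only if $C$ consists of all even weight vectors supported on some set of $k+1$ positions.

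{\bf(2)} If $w$ is odd and $k\geqslant2w$, then $A_w(C)\leqslant\binom{k}{w}$. For $k\geqslant2w+1$, equality holds if and only if $C$ consists of all vectors supported on some set of $k$ positions.

{\bf(3)} Let $w$ be odd and $w+1\leqslant k\leqslant2w$, and assume that $2k\geqslant3w+3$ or $n\leqslant2w+1$. Then $A_w(C)\leqslant2^{2w-k}\binom{2k-2w}{k-w}$.

The three bounds are attained in lengths $k+1$, $k$ and $2w$, respectively. Consequently, (\ref{result}) and (\ref{conj}) hold.
\end{theorem}

\begin{proof}
For even $w$, apply Theorem \ref{coset} to $Y=C$, with $d=k$. For odd $w$, we may assume that $C$ has a word of odd weight. Its words of odd weight then form a coset $Y$ of dimension $d=k-1$ with $A_w(Y)=A_w(C)$, and we apply Theorem \ref{coset} to $Y$. This gives all three bounds.

In the stated cases of equality, (2) of Theorem \ref{coset} shows that $C$ contains all vectors of weight $w$ on some $d+1$ positions. These span a code of dimension $k$ of the stated form, which must be $C$. Conversely, such codes attain the bounds in (1) and (2).

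For (3), take the coset $Z$ of Example \ref{ex} with $d=k-1$. All its words have odd weight, so its linear span has dimension $k$. By (\ref{value}), this span attains the bound.
\end{proof}

\begin{remark}
{\bf(1)} Parts (1) and (2) contain the case $n=k+1$ of (\ref{conj}) treated in \cite{K}, and the result of \cite{BP} on binary codes.

{\bf(2)} For odd $w\geqslant3$, the condition $k\geqslant2w$ in (\ref{conj}) cannot be weakened. For $k=2w-1$, the span of Example \ref{ex} has $2\binom{2w-2}{w-1}>\binom{2w-1}{w}$ words of weight $w$. So for binary codes and these $w$, the threshold asked for in \cite{BP} is exactly $2w$.

{\bf(3)} For odd $w$ and $2k\geqslant3w+3$, the binary maximum coincides with the real maximum (\ref{real}). In the range $w+2\leqslant k<(3w+3)/2$ that we leave open, part (3) shows that a code exceeding (\ref{real}) would need a support of size at least $2w+2$.
\end{remark}

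\section{Generalized Hamming weights of hypergraph codes}

In this section, we fix the following notation:
\begin{itemize}
\item $n\geqslant2w+1$ and $L=\binom{n}{w}$.
\item $\varepsilon=1$ if $w$ is even, and $\varepsilon=0$ if $w$ is odd.
\item $\Gamma\subseteq\F^L$ is the row space of the $n\times L$ matrix whose columns are all the vectors of weight $w$. Thus $\dim\Gamma=n-\varepsilon$.
\end{itemize}
The words of $\Gamma^\perp$ are the $w$-uniform hypergraphs on $[1,n]$ in which every vertex has even degree. For $w=2$, $\Gamma$ and $\Gamma^\perp$ are the cut space and the cycle space of the complete graph.

\begin{theorem}\label{ghw}
{\bf(1)} For any $r\in[0,n-2w]$, we have $\mathbf{d}_r(\Gamma)=\binom{n}{w}-\binom{n-r}{w}$.

{\bf(2)} Let $m\in[2w+1,n]$, and suppose that
$$\binom{m-1}{w}-(m-1)+\varepsilon<j\leqslant\binom{m}{w}-m+\varepsilon.$$
Then $\mathbf{d}_j(\Gamma^\perp)=j+m-\varepsilon$.
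\end{theorem}

\begin{proof}
(1) The words of $\Gamma$ correspond to the linear functionals on the column space $V$ of the matrix. So the positions at which an $r$-dimensional subcode vanishes are the vectors of weight $w$ in a subspace $D\subseteq V$ of dimension $n-\varepsilon-r$, and every such $D$ occurs. Since $n-\varepsilon-r\geqslant2w-\varepsilon$, Theorem \ref{linear} gives $A_w(D)\leqslant\binom{n-r}{w}$. Equality holds for the span of the vectors of weight $w$ supported on $[1,n-r]$.

(2) By (\ref{wei}), the integers in $[1,L]$ which are not GHWs of $\Gamma^\perp$ are the numbers $L+1-\mathbf{d}_r(\Gamma)$, $r\in[1,n-\varepsilon]$. By (1), those with $r\leqslant n-2w$ are
$$\binom{a}{w}+1,\qquad a\in[2w,n-1].$$
Since the GHWs increase strictly, the other $2w-\varepsilon$ of them are at most $\binom{2w}{w}$.

Put $l=j+m-\varepsilon$, so that $\binom{m-1}{w}+2\leqslant l\leqslant\binom{m}{w}$. Then $l$ is not one of the excluded integers, and exactly $(2w-\varepsilon)+(m-2w)=m-\varepsilon$ of them are smaller than $l$. Hence $l$ is the $j$-th GHW of $\Gamma^\perp$.
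\end{proof}

\begin{remark}
Theorem \ref{ghw} determines all but the last $2w-\varepsilon$ GHWs of $\Gamma$, and all but the first $\binom{2w}{w}-2w+\varepsilon$ GHWs of $\Gamma^\perp$. Both numbers are independent of $n$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AAK} R. Ahlswede, H. Aydinian and L. Khachatrian, Maximum number of constant weight vertices of the unit $n$-cube contained in a $k$-dimensional subspace, \emph{Combinatorica} 23 (2003), 5--22.
\bibitem{ACKL} A. Ashikhmin, G. Cohen, M. Krivelevich and S. Litsyn, Bounds on distance distributions in codes of known size, \emph{IEEE Trans. Inf. Theory} 51 (2005), 250--258.
\bibitem{BP} J. Briggs and W. Pegden, Extremal collections of $k$-uniform vectors, arXiv:1801.09609.
\bibitem{F} G. D. Forney, Dimension/length profiles and trellis complexity of linear block codes, \emph{IEEE Trans. Inf. Theory} 40 (1994), 1741--1752.
\bibitem{GH} O. Geil and T. H{\o}holdt, Footprints or generalized Bezout's theorem, \emph{IEEE Trans. Inf. Theory} 46 (2000), 635--641.
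\bibitem{GGR} P. Gopalan, V. Guruswami and P. Raghavendra, List decoding tensor products and interleaved codes, \emph{SIAM J. Comput.} 40 (2011), 1432--1462.
\bibitem{HR} G. Heged\H{u}s and L. R\'onyai, Gr\"obner bases for complete uniform families, \emph{J. Algebraic Combin.} 17 (2003), 171--180.
\bibitem{J} S. M. Johnson, A new upper bound for error-correcting codes, \emph{IRE Trans. Inf. Theory} 8 (1962), 203--207.
\bibitem{K} J. Brown Kramer, On the most weight $w$ vectors in a dimension $k$ binary code, \emph{Electron. J. Combin.} 17 (2010), R142.
\bibitem{LS} N. Linial and A. Samorodnitsky, Linear codes and character sums, \emph{Combinatorica} 22 (2002), 497--522.
\bibitem{W} V. K. Wei, Generalized Hamming weights for linear codes, \emph{IEEE Trans. Inf. Theory} 37 (1991), 1412--1418.
\bibitem{XKH} Y. Xu, H. Kan and G. Han, A Galois connection approach to Wei-type duality theorems, arXiv preprint, November 2020.
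\end{thebibliography}

\end{document}
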